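\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\DD}{{\mathsf{D}}}
\newcommand{\aut}{{\mathfrak{aut}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Bergman Kernels, Collapsings, and Picard Number One]{Bergman Kernels, Kempf Collapsings, and Picard Number One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact strictly pseudoconvex hypersurfaces whose Bergman kernel has no logarithmic term. We show that such a hypersurface need not be locally homogeneous, even when it is a circle bundle over a Fano manifold of Picard number one. We also show that its local symmetry algebra can have dimension nine while its own dimension is arbitrarily large, and that it need not be obstruction flat. The proofs rest on a formula for the Bergman kernel of a Kempf collapsing.
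\end{abstract}


\maketitle

\section{Introduction}
\label{intro}

Our subject is the second term in Fefferman's expansion \cite{fefferman}
\begin{equation}
\label{feffexp}
B = \frac{\phi}{\rho^{N+1}} + \psi \log \rho
\end{equation}
of the Bergman kernel of a strictly pseudoconvex domain $\{\rho > 0\}$ of dimension $N$. The boundary is \emph{Bergman logarithmically flat} (\emph{log flat} for short) when $\psi$ vanishes on it to infinite order. This is a local condition on the CR structure, and it amounts to infinitely many differential equations. The sphere satisfies them, as do the circle bundles over homogeneous projective manifolds. One might guess that so overdetermined a system has no solutions far from the homogeneous ones. Here is a warning.

\begin{example}
\label{introexample}
Let
\[
C = \{ z \in {\textstyle\bigwedge^2}\C^5 \mid z\wedge z = 0,\ z_{12}+z_{34} = 0\}.
\]
This is the cone over a smooth hyperplane section of $\mathrm{Gr}(2,5)$, which is a Fano fivefold of Picard number one and is not homogeneous. Put $r = \sum_{i<j\le5}|z_{ij}|^2$ and $t = \sum_{i<j\le 4}|z_{ij}|^2$. In Example~\ref{quintic} we will see that the Bergman kernel of $C\cap\{r<1\}$ is
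\begin{equation}
\label{introformula}
\frac{1+3r+r^2+\frac52\, t\,(1+r)}{(1-r)^7}\ |\vartheta|^2
\end{equation}
for a holomorphic $6$-form $\vartheta$ on $C\setminus\{0\}$. No logarithm appears.
\end{example}

Our main result, Theorem~\ref{main}, explains this formula and produces many others. To describe what it settles, we need some background from three subjects.

\medskip

\noindent $\bullet$ {\scshape Several Complex Variables:}
Ramadanov \cite{ramadanov} conjectured that log flatness characterizes the ball. When $N=2$, a log flat hypersurface is locally spherical, by work of Burns, Graham and Boutet de Monvel (see \cite{graham, xiao}). For $N \ge 3$, Engli\v{s} and Zhang \cite{EZ} found nonspherical examples outside of $\C^N$, namely circle bundles over compact Hermitian symmetric spaces, and they asked whether a log flat circle bundle must have a symmetric base.

The list of examples has since grown. Loi, Mossa and Zuddas \cite{LMZ} added the K\"ahler--Einstein flag manifolds of classical type, and Ebenfelt, Xiao and Xu \cite{EXXpolarized} added all compact locally homogeneous bases. According to \cite{EXXszego}, Lu and Shi \cite[App.\ A]{LS} have constructed compact examples that are log flat for the Bergman kernel but not for the Szeg\H{o} kernel. By \cite{ALZ}, those cannot be homogeneous. We know them only from the account in \cite{EXXszego}, and we make no claim to the mere existence of nonhomogeneous examples.

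The case for homogeneity is strongest when the base has Picard number one. There are then no products or fibrations to build with, and over $\PP^n$ one meets Ramadanov's conjecture for circular domains, whose Szeg\H{o} analogue is the conjecture of Lu and Tian \cite{LT}. So we put the question of Engli\v{s} and Zhang in the following form.

\begin{question}
\label{Q1}
Is a log flat circle bundle over a projective manifold of Picard number one locally homogeneous?
\end{question}

\medskip

\noindent $\bullet$ {\scshape CR Geometry:}
The general problem is to understand all compact log flat hypersurfaces (see \cite{xiao}). Even without homogeneity, one could hope that they always have enough symmetry to be classified by Lie theory, as happens for toric or multiplicity-free spaces. A very weak version of this hope is:

\begin{question}
\label{Q2}
Must the local symmetry algebra of a compact log flat hypersurface grow with the dimension?
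\end{question}

A second notion of flatness comes from the complete K\"ahler--Einstein metric. Its boundary expansion also has a logarithmic term, and the boundary is \emph{obstruction flat} when this term vanishes \cite{graham}. For $N = 2$, log flat implies obstruction flat. The locally homogeneous examples above have constant Ricci eigenvalues, so they too are obstruction flat \cite{EXXobstruction}.

\begin{question}
\label{Q3}
Is every compact log flat hypersurface obstruction flat?
\end{question}

\medskip

\noindent $\bullet$ {\scshape Algebraic Groups:}
Let $V$ be a representation of a reductive group $G$, and let $Y \subseteq V$ be a cone stable under a parabolic subgroup $P$. The map
\[
G\times_P Y \longrightarrow G\cdot Y \subseteq V
\]
is a \emph{collapsing} in the sense of Kempf \cite{kempf}. We call it \emph{admissible} when it is birational and the unipotent radical of $P$ fixes $Y$ pointwise. We will show that the Bergman kernel of $G\cdot Y$ is then obtained from that of $Y$ by applying a differential operator.

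Formulas of this shape have a history. For $G\cdot Y$ a vector space and $G/P$ a projective space, ours is an instance of the inflation principle of Boas, Fu and Straube \cite{BFS}. Engli\v{s} and Upmeier \cite{EU} use such an operator for reproducing kernels on the rank varieties of a Jordan triple. The use of vanishing theorems to control forms on a collapsing goes back to Kempf. What we need is a formula valid for every $G$, $P$ and $Y$.

\medskip

Say that an $N$-dimensional cone has \emph{finite Bergman type} if the Bergman kernel of its intersection with the unit ball is a polynomial form divided by $(1-\langle z,w\rangle)^{N+1}$ (see Definition~\ref{finitetype}). All three questions then have negative answers:

\medskip

\noindent
{\bf Theorem~\ref{main} (Main Theorem).}
{\it Admissible collapsings preserve finite Bergman type. Furthermore, each of the following is a compact, simply connected, strictly pseudoconvex, log flat hypersurface, and it bounds a domain with rational Bergman kernel.
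\begin{enumerate}
\item The link of the cone over any nonhomogeneous smooth projective horospherical variety of Picard number one. It is not locally homogeneous at any point.
\item For each $n \ge 4$, a link of dimension $2n+1$ whose algebra of infinitesimal CR automorphisms at every point is $\mathfrak{u}(3)$, with orbits of dimension at most $8$.
\item Infinitely many links of dimension $5$ that are not obstruction flat.
\end{enumerate}}

\medskip

Here is the plan. Section~\ref{conesection} sets up Bergman kernels of cones, and Section~\ref{collapsesection} proves the Collapsing Formula (Theorem~\ref{formula}). Section~\ref{symmetrysection} shows that the local symmetries of a link come from isometries of the base. In Section~\ref{examplesection}, we construct the three families, prove the Main Theorem, and say what is left open.

\section{Bergman Kernels of Cones}
\label{conesection}

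Throughout, $V$ is a finite-dimensional complex vector space with a Hermitian inner product. A \emph{cone} is an irreducible closed subvariety $C \subseteq V$ of dimension $N \ge 1$ that is stable under scalars. We set
\[
\Omega_C = \{z \in C \mid |z|<1\},\qquad \Sigma_C = \{z \in C \mid |z| = 1\},\qquad M = \PP(C),
\]
and call $\Sigma_C$ the \emph{link} of $C$.

\subsection{The Bergman Space}
Let $A^2(C)$ be the Hilbert space of holomorphic $N$-forms $f$ on the smooth part of $\Omega_C$ such that
\[
\|f\|^2 = \int_{\Omega_C} |f|^2 < \infty,\qquad |f|^2 = i^{N^2} f\wedge \bar f.
\]
For an orthonormal basis $(f_a)$, the \emph{Bergman kernel} is $B_C(z,w) = \sum_a f_a(z)\otimes \overline{f_a(w)}$. On the diagonal we regard it as the measure $\sum_a |f_a|^2$.

Choose a $\C^*$-equivariant resolution $\pi : \widetilde C \to C$, and let
\[
W(C) = H^0(\widetilde C, K_{\widetilde C}) = \bigoplus_k W_k(C)
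\]
be the space of regular $N$-forms, graded by the action of $\C^*$. It does not depend on the resolution. Since $\pi$ is proper, it is a finitely generated $\C[V]$-module, and each $W_k(C)$ is finite-dimensional.

\begin{lemma}
\label{hilbertsum}
$A^2(C)$ is the orthogonal Hilbert sum of the spaces $W_k(C)$.
\end{lemma}

\begin{proof}
A square-integrable holomorphic form of top degree on a manifold extends across any proper analytic subset. Hence $A^2(C)$ is the space of square-integrable holomorphic $N$-forms on $\pi^{-1}(\Omega_C)$. This set is relatively compact in $\widetilde C$, so $W(C) \subseteq A^2(C)$.

The circle acts unitarily on $A^2(C)$, which is therefore the orthogonal sum of its weight spaces. A form $f$ of weight $k$ extends by homogeneity to all of $\widetilde C$, and so gives an analytic section of the coherent sheaf $\pi_*K_{\widetilde C}$ on $V$. By Cartan's Theorem B, $f = \sum_b g_b f_b$, where the $f_b$ are homogeneous generators of $W(C)$ and the $g_b$ are entire functions on $V$. Taking the part of weight $k$ gives $f \in W_k(C)$.
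\end{proof}

\subsection{Finite Bergman Type}
By Lemma~\ref{hilbertsum}, $B_C = \sum_k B_{C,k}$ with $B_{C,k}$ in $W_k(C)\otimes\overline{W_k(C)}$. Multiplication by $\langle z,w\rangle$ raises $k$ by one, so we can write
\begin{equation}
\label{Qdef}
(1-\langle z,w\rangle)^{N+1} B_C(z,w) = \sum_k Q_{C,k}(z,w),\qquad Q_{C,k} \in W_k(C)\otimes\overline{W_k(C)}.
\end{equation}

\begin{definition}
\label{finitetype}
The cone $C$ has \emph{finite Bergman type} if $Q_{C,k} = 0$ for $k \gg 0$.
\end{definition}

Such a cone has a rational Bergman kernel.

\begin{example}
\label{linear}
A linear subspace $E \subseteq V$ of dimension $e$ has finite Bergman type. Indeed, $\Omega_E$ is a ball, so
\[
B_E(z,z) = \frac{e!}{\pi^e}\,\frac{d\lambda}{(1-|z|^2)^{e+1}},
\]
where $d\lambda$ is Lebesgue measure.
\end{example}

\begin{lemma}
\label{logflat}
If $C$ has finite Bergman type and $M$ is smooth of positive dimension, then $\Sigma_C$ is a compact, real-analytic, strictly pseudoconvex, log flat hypersurface.
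\end{lemma}

\begin{proof}
The function $|z|^2$ is strictly plurisubharmonic and has no critical points on the manifold $C\setminus\{0\}$. This gives everything but log flatness.

Take $\widetilde C$ to be the total space of $\OO_M(-1)$. Then $\pi^{-1}(\Omega_C)$ is the unit disc bundle, its boundary is $\Sigma_C$, and its Bergman kernel is $B_C$. With $\rho = 1-|z|^2$, the hypothesis says that $\rho^{N+1}B_C(z,z)$ is smooth up to the boundary. By \eqref{feffexp}, so is $\rho^{N+1}\psi\log\rho$. This forces $\psi$ to vanish to infinite order on $\Sigma_C$.
\end{proof}

\section{The Collapsing Formula}
\label{collapsesection}

Let $G$ be a connected complex reductive group with maximal compact subgroup $K$. Assume that $V$ is a $G$-module and that $K$ acts unitarily. Let $P \subseteq G$ be a parabolic subgroup with unipotent radical $R$. Then $H = K\cap P$ is connected, its complexification $L$ is a Levi subgroup of $P$, and
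\[
G/P = K/H.
\]
We write $q$ for the complex dimension of $G/P$, $o$ for its base point, and $\mu$ for its $K$-invariant volume form of mass one.

\subsection{Admissible Collapsings}
Let $Y \subseteq V$ be a $P$-stable cone of dimension $e$. Then $G\times_P Y$ is closed in $G/P\times V$. Hence its projection to $V$ is proper, and the image $C = G\cdot Y$ is a cone.

\begin{definition}
\label{admissible}
We say that $C$ is an \emph{admissible collapsing} of $Y$ if $R$ fixes every point of $Y$ and the map $G\times_P Y \to C$ is birational.
\end{definition}

Assume this for the rest of the section, so that $N = e+q$. Choose an $(L\times\C^*)$-equivariant projective resolution $\widetilde Y \to Y$, and let $R$ act trivially on $\widetilde Y$. Then
\[
\widetilde C = G\times_P \widetilde Y = K\times_H \widetilde Y
\]
is a resolution of $C$. It comes with a Zariski locally trivial fibration $p : \widetilde C \to G/P$, whose fiber over $o$ is $\widetilde Y$.

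An $L$-module $U$ becomes a $P$-module when we let $R$ act trivially, and we write $\mathcal{U} = G\times_P U$ for the resulting vector bundle. In particular, $W_k(Y)$ gives a bundle $\mathcal{W}_k$. The inner product of $A^2(Y)$ is $H$-invariant and so gives a $K$-invariant Hermitian metric on $\mathcal{W}_k$.

\begin{lemma}
\label{vanishing}
For every $k$, there is an isometry
\[
W_k(C) \simeq H^0(G/P, K_{G/P}\otimes\mathcal{W}_k),
\]
and $H^j(G/P, K_{G/P}\otimes\mathcal{W}_k) = 0$ for $j > 0$.
\end{lemma}

\begin{proof}
We have $K_{\widetilde C} = p^*K_{G/P}\otimes K_{\widetilde C/(G/P)}$, so that
\[
p_*K_{\widetilde C} = \bigoplus_k K_{G/P}\otimes \mathcal{W}_k.
\]
Taking global sections gives the isomorphism. Since $K$ preserves the norm of $V$, the preimage of $\Omega_C$ in $\widetilde C$ is $K\times_H\widetilde\Omega_Y$, where $\widetilde\Omega_Y$ is the preimage of $\Omega_Y$ in $\widetilde Y$. By Fubini's theorem, the isomorphism is an isometry.

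The theorem of Grauert and Riemenschneider \cite{GR} says that the higher direct images of the canonical sheaf under a resolution vanish. Since $Y$ and $C$ are affine, this gives
\[
H^j(\widetilde Y,K_{\widetilde Y}) = 0 \quad\text{and}\quad H^j(\widetilde C,K_{\widetilde C}) = 0 \qquad\text{for } j>0.
\]
The first equation shows that $R^jp_*K_{\widetilde C} = 0$ for $j>0$. Then the Leray spectral sequence and the second equation give $H^j(G/P,p_*K_{\widetilde C}) = 0$.
\end{proof}

\subsection{The Riemann--Roch Operator}
Choose an $H$-invariant complement $\mathfrak{m}$ to $\mathfrak{h}$ in $\mathfrak{k}$. It defines an invariant connection on the principal bundle $K \to K/H$, whose curvature at $o$ is an $H$-invariant element $\Theta \in \bigwedge^2\mathfrak{m}^*\otimes\mathfrak{h}$. Let $\tau$ be a $K$-invariant closed form that represents $\mathrm{ch}(K_{G/P})\,\mathrm{td}(G/P)$.

\begin{definition}
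\label{Ddef}
The \emph{Riemann--Roch operator} is the element $\DD$ of the enveloping algebra $U(\mathfrak{l})$ defined by
\[
\Big[\exp\Big(\frac{i}{2\pi}\Theta\Big)\wedge\tau_o\Big]_{2q} = \mu_o\otimes\DD.
\]
The product is taken in $\bigwedge^{\mathrm{even}}\mathfrak{m}^*\otimes U(\mathfrak{l})$, and $[\ \cdot\ ]_{2q}$ is the part of exterior degree $2q$.
\end{definition}

\begin{lemma}
\label{Dlemma}
The operator $\DD$ has order at most $q$. On an irreducible $L$-module $U$, it acts as the scalar
\[
\frac{\chi(G/P,K_{G/P}\otimes\mathcal{U})}{\dim U}.
\]
\end{lemma}

\begin{proof}
Only the powers $\Theta^j$ with $j \le q$ contribute, which bounds the order. Since $\Theta$, $\tau_o$ and $\mu_o$ are $H$-invariant, so is $\DD$. By Schur's lemma, it acts on $U$ as a scalar. The curvature of $\mathcal{U}$ is the image of $\Theta$ under $\mathfrak{h} \to \mathrm{End}(U)$. Thus the Hirzebruch--Riemann--Roch integrand for $K_{G/P}\otimes\mathcal{U}$ is the invariant form $\mathrm{tr}_U(\DD)\,\mu$, and its integral is $\mathrm{tr}_U(\DD)$.
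\end{proof}

\subsection{The Formula}
The Lie algebra $\mathfrak{l}$ acts on $W(Y)$ by Lie derivatives. We let $\DD$ act on $B_Y$ through the first variable.

\begin{theorem}[Collapsing Formula]
\label{formula}
Let $C$ be an admissible collapsing of $Y$. At every point $y$ of the fiber $\widetilde Y = p^{-1}(o)$ and for every $k$, we have
\[
B_{C,k}(y,y) = (\DD B_{Y,k})(y,y)\cdot\mu.
\]
\end{theorem}

The right-hand side is a density along the fiber times a density on the base, and so is a density on $\widetilde C$.

\begin{proof}
Write $W_k(Y)$ as an orthogonal sum of irreducible $H$-modules $U$. Each is an $L$-module. Because $R$ acts trivially, each is also a $P$-submodule. Hence $\mathcal{W}_k$ is the sum of the bundles $\mathcal{U}$, and this splitting is both holomorphic and orthogonal. By Lemma~\ref{vanishing}, we get an orthonormal basis of $W_k(C)$ by putting together orthonormal bases $(s_a)$ of the spaces $H^0(G/P,K_{G/P}\otimes\mathcal{U})$.

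Fix $U$, with orthonormal basis $(u_b)$. The sum $\sum_a s_a\otimes \bar s_a$ does not depend on the basis $(s_a)$. It is therefore a $K$-invariant density on $G/P$ with values in $\mathcal{U}\otimes\overline{\mathcal{U}}$. Its value at $o$ is $H$-invariant, so by Schur's lemma there is a constant $c_U$ with
\[
\sum_a s_a(o)\otimes \overline{s_a(o)} = c_U\Big(\sum_b u_b\otimes\bar u_b\Big)\mu_o.
\]
Taking the trace and integrating over $G/P$ gives
\[
c_U\dim U = h^0(G/P,K_{G/P}\otimes\mathcal{U}) = \chi(G/P,K_{G/P}\otimes\mathcal{U}),
\]
where the second equality comes from Lemma~\ref{vanishing}. Now Lemma~\ref{Dlemma} shows that $c_Uu_b = \DD u_b$. Since $B_{Y,k} = \sum_U\sum_b u_b\otimes\bar u_b$, the theorem follows when we sum over $U$ and evaluate at $y$.
\end{proof}

\begin{corollary}
\label{preserve}
If $Y$ has finite Bergman type, then so does $C$.
\end{corollary}

\begin{proof}
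An element $\xi \in \mathfrak{l}$ acts on functions as a linear vector field, so it sends $\langle y,w\rangle$ to a sesquilinear form. If $Q \in W(Y)\otimes\overline{W(Y)}$, then the Leibniz rule gives
\[
\xi\,\frac{Q}{(1-\langle y,w\rangle)^{m}} = \frac{Q'}{(1-\langle y,w\rangle)^{m+1}}
\]
for some $Q' \in W(Y)\otimes\overline{W(Y)}$. Since $\DD$ has order at most $q$ and $N = e+q$, we see that $(1-\langle y,w\rangle)^{N+1}\DD B_Y$ has only finitely many homogeneous components.

By Theorem~\ref{formula} and \eqref{Qdef}, there is $k_0$ such that $Q_{C,k}(y,y) = 0$ for all $k \ge k_0$ and all $y \in \widetilde Y$. Each $Q_{C,k}$ is $K$-invariant and $\widetilde C = K\cdot\widetilde Y$, so $Q_{C,k}$ vanishes on the whole diagonal. A kernel that is holomorphic in $z$ and antiholomorphic in $w$ is determined by its diagonal. Hence $Q_{C,k} = 0$ for $k \ge k_0$.
\end{proof}

\begin{example}
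\label{flag}
Let $Y$ be the line through a highest weight vector, and let $P$ be its stabilizer. Then $C$ is the cone over the flag manifold $G/P$, and it has finite Bergman type. This recovers the examples of \cite{EZ} and \cite{LMZ}.
\end{example}

\section{Symmetries of the Link}
\label{symmetrysection}

Since our questions concern the local CR structure, it is not enough to know that the base has few automorphisms. We also have to exclude local symmetries of the link that do not respect the circle action.

Assume that $M$ is smooth of positive dimension, and write $\Sigma = \Sigma_C$. For $x \in \Sigma$, let $\aut(\Sigma,x)$ be the Lie algebra of germs at $x$ of infinitesimal CR automorphisms. We say that $\Sigma$ is \emph{locally homogeneous at $x$} if the values of these vector fields span $T_x\Sigma$.

We will use two known results.
\begin{itemize}
\item On a simply connected, real-analytic, strictly pseudoconvex hypersurface, every germ of an infinitesimal CR automorphism is real-analytic and extends to the whole hypersurface. This is the extension theorem of Amores \cite{amores}, applied to the parallelism of Chern and Moser \cite{CM}.
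\item If $A$ is an ample line bundle on a projective manifold $M$ and $T_M\otimes A^{-1}$ has a nonzero section, then $M$ is a projective space. This is Wahl's theorem \cite{wahl}.
\end{itemize}

\begin{proposition}
\label{symmetries}
Suppose that $M \subseteq \PP(V)$ is smooth and simply connected, contains a line, and is not isomorphic to a projective space. Then:
\begin{enumerate}
\item $\Sigma$ is simply connected.
\item For every $x \in \Sigma$, projection to $M$ gives an exact sequence
\[
0 \longrightarrow \R \longrightarrow \aut(\Sigma,x) \longrightarrow \mathfrak{isom}(M),
\]
where $\R$ generates the circle action and $\mathfrak{isom}(M)$ is the algebra of holomorphic Killing fields of the Fubini--Study metric on $M$.
\item If $\Sigma$ is locally homogeneous at one point, then $M$ is homogeneous.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $\pi_1(\Sigma)$ is generated by a fiber of $\Sigma \to M$. The preimage of a line is a $3$-sphere, in which this fiber is null-homotopic. This proves (1).

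By (1), an element of $\aut(\Sigma,x)$ extends to a real-analytic CR vector field on $\Sigma$. It is then the real part of a holomorphic vector field $\xi$ on a shell $\{1-\varepsilon<|z|<1+\varepsilon\}$ in $C$. Expand $\xi = \sum_{j\in\mathbb{Z}}\xi_j$ in a Fourier series for the circle action, where $\xi_j$ raises the degree of a homogeneous function by $j$. Each $\xi_j$ extends by homogeneity to $C\setminus\{0\}$.

First let $j<0$. The projection of $\xi_j$ is a section of $T_M\otimes\OO_M(j)$, which is zero by Wahl's theorem. So $\xi_j$ is the Euler field times a section of $\OO_M(j)$, and hence $\xi_j = 0$.

Next let $j>0$, and put $r = |z|^2$. Tangency means that $\xi r+\overline{\xi r} = 0$ on $\Sigma$. The part of weight $j$ of this equation is
\[
\xi_jr+\overline{\xi_{-j}r} = 0.
\]
Thus $\xi_jr$ vanishes on $\Sigma$, and by homogeneity it vanishes on $C\setminus\{0\}$. Applying $\bar\partial$ shows that $\xi_j$ lies in the kernel of $\partial\bar\partial r$. This form is nondegenerate, so $\xi_j = 0$.

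We conclude that $\xi = \xi_0$. Its real part commutes with scalars and annihilates $r$. It therefore descends to a holomorphic vector field on $M$ that preserves the Fubini--Study form. If the descended field is zero, then $\xi$ is a constant multiple of the Euler field, and tangency makes the constant imaginary. This proves (2).

Under the hypothesis of (3), part (2) shows that the group of holomorphic isometries of $M$ has an open orbit. This group is compact, so the orbit is also closed and equals $M$.
\end{proof}

\section{Three Families of Log Flat Hypersurfaces}
\label{examplesection}

All of the bases in this section are smooth rational projective varieties, so they are simply connected.

\subsection{Picard Number One}
Let $G$ be simple and simply connected, and let $\varpi \ne \varpi'$ be fundamental weights with unit highest weight vectors $v \in V_\varpi$ and $v' \in V_{\varpi'}$. Put $V = V_\varpi\oplus V_{\varpi'}$ and
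\[
X(G,\varpi,\varpi') = \overline{G\cdot[v+v']} \subseteq \PP(V).
\]
We need the following classification, due to Pasquier \cite{pasquier}.

\begin{theorem}
\label{pasquierthm}
The smooth projective horospherical varieties of Picard number one that are not homogeneous are the $X(G,\varpi,\varpi')$ for the triples
\begin{gather*}
(B_m,\varpi_{m-1},\varpi_m)\ \text{with}\ m\ge3,\qquad (C_m,\varpi_{j},\varpi_{j+1})\ \text{with}\ 1\le j<m,\\
(B_3,\varpi_1,\varpi_3),\qquad (F_4,\varpi_2,\varpi_3),\qquad (G_2,\varpi_1,\varpi_2).
\end{gather*}
\end{theorem}

The varieties of type $C_m$ are the odd symplectic Grassmannians.

\begin{proposition}
\label{horoprop}
For each variety in Theorem~\ref{pasquierthm}, the cone $C \subseteq V$ has finite Bergman type. Its link is simply connected and is not locally homogeneous at any point.
\end{proposition}

\begin{proof}
Let $Y = \C v\oplus\C v'$, and let $P$ be the intersection of the stabilizers of $[v]$ and $[v']$. Its unipotent radical fixes $v$ and $v'$. Since $\varpi\ne\varpi'$, the orbit of $[v+v']$ under a maximal torus is dense in $\PP(Y)$. Hence $C = G\cdot Y$.

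When $xy\ne0$, the point $g(xv+yv')$ determines $[gv]$ and $[gv']$, and so it determines $gP$. Thus $G\times_PY \to C$ is birational, and the collapsing is admissible. By Example~\ref{linear} and Corollary~\ref{preserve}, $C$ has finite Bergman type.

Finally, $M$ is birational to a $\PP^1$-bundle over $G/P$, contains the line $\PP(Y)$, and is not homogeneous. So Proposition~\ref{symmetries} gives the remaining assertions.
\end{proof}

The kernel is easy to write down here. Let $A$ and $A'$ be the pullbacks to $G/P$ of the hyperplane bundles of $\PP(V_\varpi)$ and $\PP(V_{\varpi'})$. The form $x^ay^b\,dx\wedge dy$ spans an $L$-module whose line bundle is $A^{a+1}\otimes A'^{\,b+1}$. With $s = |x|^2$ and $t = |y|^2$, Theorem~\ref{formula} becomes
\begin{equation}
\label{horoformula}
B_C = \frac1{\pi^2}\sum_{a,b\ge0}\chi\big(K_{G/P}\otimes A^{a+1}\otimes A'^{\,b+1}\big)\,\frac{(a+b+2)!}{a!\,b!}\,s^at^b\ d\lambda\cdot\mu.
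\end{equation}

\begin{example}
\label{quintic}
The cone of Example~\ref{introexample} comes from $(C_2,\varpi_1,\varpi_2)$. Here $\mathrm{Sp}_4$ acts on the first four coordinates of $\C^5$, the $z_{i5}$ are coordinates on $V_{\varpi_1}$, and the remaining $z_{ij}$ describe $V_{\varpi_2}$. The group $P$ is a Borel subgroup, and by Weyl's dimension formula the Euler characteristic in \eqref{horoformula} is
\[
\tfrac16\,ab(a+b)(a+2b).
\]
Put $r = s+t$. By the binomial theorem, the terms with $a+b = l$ add up to
\[
\frac{st}{6\pi^2}\,(l-1)\,l^2(l+1)(l+2)\big((l+1)\,r^{l-2}+(l-2)\,t\,r^{l-3}\big)\ d\lambda\cdot\mu.
\]
Summing over $l$, we obtain
\[
B_C = \frac{24\,st}{\pi^2}\cdot\frac{1+3r+r^2+\frac52\,t\,(1+r)}{(1-r)^7}\ d\lambda\cdot\mu.
\]
The term $a = b = 1$ is $24\pi^{-2}st\,d\lambda\cdot\mu = |\vartheta|^2$, where $\vartheta$ is a unit vector in the line $W_4(C)$. This proves \eqref{introformula}.
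\end{example}

\begin{remark}
Pasquier and Perrin \cite{PP} showed that $X(G_2,\varpi_1,\varpi_2)$ is the central fiber of a smooth projective family whose other fibers are the orthogonal Grassmannian $\mathrm{OG}(2,7)$. The ample generator of the Picard group extends over the family, and positively curved metrics on it form a convex set. By Gray's stability theorem, the two links are contactomorphic. So a single contact manifold carries both a homogeneous log flat structure and a nonhomogeneous one, each fibered over a base of Picard number one.
\end{remark}

\subsection{Large Dimension and Small Symmetry}
The Collapsing Formula does not require the decomposition of $W(Y)$ into irreducibles to be known. We can therefore let $Y$ be much bigger than $L$.

Let $G = \mathrm{GL}_3$ and $K = \mathrm{U}(3)$, and let $P$ be the stabilizer of a plane $S \subseteq \C^3$. For $d \ge 2$, put
\[
Y_d = \mathrm{Sym}^dS\otimes{\textstyle\bigwedge^2}S\ \subseteq\ V = \mathrm{Sym}^d\C^3\otimes{\textstyle\bigwedge^2}\C^3,\qquad C_d = G\cdot Y_d.
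\]

\begin{proposition}
\label{smallprop}
The cone $C_d$ has finite Bergman type, and $M_d = \PP(C_d)$ is smooth of dimension $d+2$. Its link $\Sigma$ is simply connected, and $\aut(\Sigma,x) = \mathfrak{u}(3)$ for every $x \in \Sigma$. The orbits of $\mathrm{U}(3)$ on $\Sigma$ have dimension at most $8$.
\end{proposition}

\begin{proof}
The unipotent radical of $P$ fixes $S$ pointwise. A nonzero point of $gY_d$ is a decomposable tensor whose second factor determines $gS$. So the collapsing is admissible, and $C_d$ has finite Bergman type.

Let $\mathcal{S}$ be the tautological rank two bundle on $G/P \simeq \PP^2$. Then $M_d$ is the bundle of lines in $\mathrm{Sym}^d\mathcal{S}$, embedded by the Segre map of $\PP(\mathrm{Sym}^d\C^3)\times\PP(\bigwedge^2\C^3)$. It is smooth of Picard number two, and its fibers are linear spaces. Hence Proposition~\ref{symmetries} applies.

We next find the holomorphic vector fields on $M_d$. They descend to $\PP^2$, and the vertical ones are the traceless endomorphisms of $\mathrm{Sym}^d\mathcal{S}$. By the Clebsch--Gordan rule, these are the sections of
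\[
\bigoplus_{j=1}^d \mathrm{Sym}^{2j}\mathcal{S}\otimes(\det\mathcal{S})^{-j}.
\]
Each summand is an irreducible homogeneous bundle, so it is globally generated if it has a nonzero section. But $\mathcal{S}$ restricts to $\OO\oplus\OO(-1)$ on a line, so the restriction of the $j$th summand has $\OO(-j)$ as a direct summand. Hence there are no vertical fields, and $H^0(M_d,T_{M_d}) = \mathfrak{sl}_3(\C)$.

Now $\mathfrak{isom}(M_d)$ is the Lie algebra of a compact subgroup of $\mathrm{PGL}_3(\C)$, and it contains $\mathfrak{su}(3)$. Thus it equals $\mathfrak{su}(3)$, and Proposition~\ref{symmetries} gives $\dim\aut(\Sigma,x)\le9$. The center of $\mathrm{U}(3)$ acts on $V$ by nontrivial scalars, so $\mathfrak{u}(3)$ accounts for all nine dimensions.

Finally, the stabilizer of $S$ in $\mathrm{U}(3)$ acts on $\PP(\mathrm{Sym}^dS)$ through $\mathrm{PU}(2)$. Hence the orbits have real dimension at most $4+3$ on $M_d$, and at most $8$ on $\Sigma$.
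\end{proof}

\subsection{The Obstruction Function}
Our last family uses a cone $Y$ that is not linear. Let $G = \mathrm{GL}_2$, and let $P$ be the stabilizer of $\C e_1$. For $c \ge 1$, give
\[
V = \bigoplus_{j=0}^c \mathrm{Sym}^{j+1}\C^2
\]
the $\mathrm{U}(2)$-invariant inner product for which $|u^{j+1}|^2 = \binom cj|u|^{2j+2}$ when $u \in \C^2$. Put
\[
Y'_c = \big\{(x^{c-j}y^je_1^{j+1})_{j=0}^c \mid x,y\in\C\big\},\qquad C'_c = G\cdot Y'_c.
\]

\begin{proposition}
\label{obstructionprop}
The cone $C'_c$ has finite Bergman type, and $\PP(C'_c)$ is the blow-up of $\PP^2$ at a point. Its link is simply connected, and for $c \gg 0$ it is not obstruction flat.
\end{proposition}

\begin{proof}
The cone $Y'_c$ is $P$-stable and is fixed pointwise by the unipotent radical. By our choice of inner product, it is unitarily equivalent to the Veronese cone $\{u^c \mid u\in\C^2\} \subseteq \mathrm{Sym}^c\C^2$. So it has finite Bergman type by Example~\ref{flag}. A nonzero point of $gY'_c$ determines $[ge_1]$. Hence the collapsing is admissible, and Corollary~\ref{preserve} applies.

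The surface $\PP(C'_c)$ is the closure of the image of $u \mapsto [u:u^2:\dots:u^{c+1}]$, where $u\in\C^2\setminus\{0\}$. This map is given by all plane curves of degree $c+1$ through the origin. It embeds the blow-up of $\PP^2$ and sends the exceptional curve to a line. By Proposition~\ref{symmetries}, the link is simply connected.

Substitute $u = z/\sqrt c$ and rescale the fiber coordinate $\zeta$. Over $\C^2\setminus\{0\}$, the link is then
\[
|\zeta|^2e^{\varphi_c(z)} = 1,\qquad \varphi_c(z) = \log|z|^2+c\log\Big(1+\frac{|z|^2}{c}\Big).
\]
As $c\to\infty$, $\varphi_c$ converges with all derivatives, locally uniformly, to
\[
\varphi_\infty(z) = \log|z|^2+|z|^2.
\]
This is the potential of the Burns--Simanca metric. Ebenfelt, Xiao and Xu \cite{EXXobstruction} proved that the hypersurface $|\zeta|^2e^{\varphi_\infty} = 1$ is not obstruction flat, so its obstruction function is nonzero at a point over some $z_0 \ne 0$. The obstruction function depends continuously on a finite jet of the defining function \cite{graham}. Hence it is also nonzero over $z_0$ for $\varphi_c$ when $c \gg 0$.
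\end{proof}

\subsection{The Main Theorem}
We can now collect our results.

\begin{theorem}[Main Theorem]
\label{main}
Admissible collapsings preserve finite Bergman type. Furthermore, each of the following is a compact, simply connected, strictly pseudoconvex, log flat hypersurface, and it bounds a domain with rational Bergman kernel.
\begin{enumerate}
\item The link of the cone over any nonhomogeneous smooth projective horospherical variety of Picard number one. It is not locally homogeneous at any point.
\item For each $n \ge 4$, a link of dimension $2n+1$ whose algebra of infinitesimal CR automorphisms at every point is $\mathfrak{u}(3)$, with orbits of dimension at most $8$.
\item Infinitely many links of dimension $5$ that are not obstruction flat.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Corollary~\ref{preserve}. For (1), use the cones of Proposition~\ref{horoprop}. For (2), use the cone $C_{n-2}$ of Proposition~\ref{smallprop}, and for (3), use the cones $C'_c$ of Proposition~\ref{obstructionprop} with $c\gg0$. Each has finite Bergman type and a smooth projectivization, so Lemma~\ref{logflat} applies. The other properties are stated in the three propositions.
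\end{proof}

\subsection{Final Thoughts}
Theorem~\ref{main} answers Questions~\ref{Q1}, \ref{Q2} and \ref{Q3}. It leaves two larger problems open.

\medskip

\noindent {\scshape Domains in $\C^N$.} We have not settled Ramadanov's conjecture for domains in $\C^N$. The cones in Theorem~\ref{main} are singular at the vertex, and the smooth domains bounded by their links are not Stein. Part (1) does show that a proof for circular domains must use more about $\PP^n$ than the fact that it is a rational Fano manifold of Picard number one.

\medskip

\noindent {\scshape Classification.} We have not classified the compact log flat hypersurfaces. By part (2), any classification has to include hypersurfaces of arbitrarily large cohomogeneity. Every cone of finite Bergman type in this paper is built from a linear space by successive admissible collapsings, and we do not know whether there are others with smooth projectivization.

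\end{document}
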